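\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{Global synchronization of microbubble clusters of arbitrary size in ultrasonic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complete synchronization of $N$ identical encapsulated microbubbles is analyzed directly from the coupled Keller-Herring equations. It requires the sum $s$ of the inverse distances to the other bubbles to be the same for every bubble, as it is in an association scheme. For all such clusters we prove a global result. Below a threshold pressure, every motion that stays in a prescribed range of radii and wall speeds converges exponentially to one synchronous periodic state. The constants do not depend on $N$ or on the arrangement. The threshold grows linearly with $s$ until compressibility limits it, and the convergence rate falls as $1/s$. Both orders are optimal. For an arbitrary arrangement, the mean square synchronization error is bounded by the variance of the sums. We also obtain an explicit stability test that covers all transverse modes at once, and the stability boundary in closed form for weak losses. The boundary shows that the Lyapunov exponent of an isolated bubble does not determine synchronization. The test shows that strongly coupled clusters have a stable synchronous state at pressures where an isolated bubble is reported to be chaotic.
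\end{abstract}

\begin{keyword}
Complete synchronization \sep Lyapunov exponent \sep Association scheme \sep Keller-Herring equation \sep Encapsulated microbubbles
\end{keyword}

\end{frontmatter}

\section{Introduction}

Ultrasound contrast agents (UCAs) are gas microbubbles with a thin shell, used in imaging and drug delivery. They usually occur in groups, where each bubble feels the pressure radiated by the others. The radial motion of one bubble in a slightly compressible liquid is described by the Keller-Herring (K-H) family of equations of Prosperetti and Lezzi~\cite{lezzi}. Morgan et al.~\cite{morgan} supplied a model of the shell. Mettin et al.~\cite{mettin} coupled such equations through the radiated pressure, and Macdonald and Gomatam~\cite{macdonald} studied chaos in the encapsulated model. Ooi and Manasseh~\cite{ooi} assumed synchrony and found numerically that the resonant amplitude falls as bubbles are added, in line with the shielding known from linear theory~\cite{brennen}. Dzaharudin et al.~\cite{dzah} simulated the effect of the arrangement. For two bubbles, Sugita and Sugiura~\cite{sugita} analyzed nonlinear normal modes, and Garashchuk et al.~\cite{gar1,gar2} followed the loss of synchrony by numerical Lyapunov exponents. Recently, Yahyavi et al.~\cite{yahyavi} suppressed chaos in simulations of three K-H bubbles by varying the frequency.

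In network theory, the stability of a synchronous state is usually tested mode by mode, following Pecora and Carroll~\cite{pecora}. Behnia, Yahyavi and Habibpourbisafar~\cite{behnia} combined this approach with association schemes. They represented $N$ bubbles at a common distance $D$ by a globally coupled map and proposed the stability region
\begin{equation}\label{old}
\frac{N-1}{N}(1-e^{-\lambda})\le \frac{D}{(N-1)(N-1-D^2-D)}\le\frac{N-1}{N}(1+e^{-\lambda}),
\end{equation}
where $\lambda$ is the Lyapunov exponent of an isolated bubble. A sequel~\cite{behnia2} treated another shell model and concluded that the region shrinks as $N$ grows. These conditions concern infinitesimal perturbations and are derived for the map. Moreover, at most four points in space can be equidistant. We know of no proof of synchronization for the bubble equations that is global or uniform in $N$. Two questions therefore remain. Is there a range of pressures in which clusters of every size synchronize from finite disturbances? Which quantities decide stability?

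In this paper we answer the first question affirmatively. The main result is the region~(\ref{main}), with the estimates~(\ref{decay}) and~(\ref{error}). The difficulty is that large clusters have modes with arbitrarily weak damping, which a direct perturbation argument cannot control uniformly. We overcome it with an inequality, Eq.~(\ref{markov}), for the inverse of the inertia matrix. The second question is answered by the test~(\ref{test}), the explicit region~(\ref{large}) and the boundary~(\ref{boundary}). The last of these shows that no condition on $\lambda$, $N$ and $D$ alone, such as Eq.~(\ref{old}), can be necessary and sufficient.

\section{Definitions: Coupling Matrix, Association Schemes and Newtonian Potential}

Let $\mathbf{x}_1,\dots,\mathbf{x}_N\in\mathbb{R}^3$, $N\ge2$, have mutual distances $D_{ij}\ge D>0$. The coupling matrix $C$ has entries $C_{ij}=1/D_{ij}$ and $C_{ii}=0$. Its row sums, their mean and their variance are
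\begin{equation}
s_i=\sum_{j\ne i}\frac1{D_{ij}},\qquad s=\frac1N\sum_i s_i,\qquad \Delta^2=\frac1N\sum_i(s_i-s)^2 .
\end{equation}
We call the cluster \emph{balanced} if $\Delta=0$. Then $(1,\dots,1)$ is an eigenvector of $C$ with the simple largest eigenvalue $s$. The other eigenvalues are called transverse.

Suppose that $D_{ij}$ takes one value $D_\alpha$ on each class $\alpha\ge1$ of a symmetric association scheme~\cite{bailey}. Let the adjacency matrix $A_\alpha$ have the eigenvalue $P(k,\alpha)$ on the $k$-th common eigenspace. Then $C=\sum_{\alpha\ge1}A_\alpha/D_\alpha$ lies in the Bose-Mesner algebra. The cluster is balanced, and its eigenvalues are
\begin{equation}\label{scheme}
\xi_k=\sum_{\alpha\ge1}\frac{P(k,\alpha)}{D_\alpha},\qquad \xi_0=s .
\end{equation}
For $N\le4$ points at a common distance $D$, we have $s=(N-1)/D$ and $\xi_1=-1/D$. A regular polygon of side $D$ has $s=(2/D)(\ln N+O(1))$, so $s$ is unbounded among balanced clusters. No symmetry will be assumed below.

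\medskip\noindent\textbf{Lower bound of the spectrum.}
Following Onsager~\cite{onsager}, we spread each point over a sphere. Let $\mathcal H$ be the completion of $C_c^\infty(\mathbb R^3)$ in the norm $\|\psi\|^2=\frac1{4\pi}\int|\nabla\psi|^2$. Let $(S\psi)_i$ be the mean of $\psi$ over the sphere of radius $D/2$ about $\mathbf x_i$. This functional is represented in $\mathcal H$ by $\min(2/D,1/|\mathbf x-\mathbf x_i|)$. The open balls bounded by the spheres are disjoint, so Newton's theorem gives
\begin{equation}\label{gram}
C+\frac2D I=SS^*\ge0 .
\end{equation}
Fix $m_0>2/D$ and put $a_0=m_0-2/D$. For $w\in\mathbb R^N$, with Euclidean norm $|w|$, define
\begin{equation}
G=m_0I+C\ge a_0I,\qquad \|w\|_G^2=w\cdot Gw,\qquad \|w\|_*^2=w\cdot G^{-1}w .
\end{equation}

\medskip\noindent\textbf{A Markov property.}
Lipschitz functions act boundedly on Dirichlet integrals~\cite{deny}. We transfer this fact to $G^{-1}$. Since $G=SS^*+a_0I$, the least-norm solution of $S\psi+\sqrt{a_0}\,y=w$ gives
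\begin{equation}\label{var}
\|w\|_*^2=\min_{\psi\in\mathcal H}\left\{\|\psi\|^2+a_0^{-1}|w-S\psi|^2\right\}.
\end{equation}
Let $\psi$ be the minimizer and $V_i$ its variance on the $i$-th sphere. The harmonic extension minimizes the Dirichlet integral in the ball, and a spherical harmonic of degree $l$ contributes $2l/D$ times its squared $L^2$ norm on the sphere. Summing over the balls, we get $\sum_iV_i\le(2/D)\|\psi\|^2$.

Now let $\phi:\mathbb R\to\mathbb R$ have Lipschitz constant $L_\phi$, with $\phi(0)=0$. Then $\phi\circ\psi\in\mathcal H$ and $\|\phi\circ\psi\|\le L_\phi\|\psi\|$. By Jensen's inequality,
\[
|\phi(w_i)-(S(\phi\circ\psi))_i|^2\le L_\phi^2\left[|w_i-(S\psi)_i|^2+V_i\right].
\]
Write $\phi(w)$ for the vector with entries $\phi(w_i)$. Using $\phi\circ\psi$ as a trial function in Eq.~(\ref{var}), we obtain for every cluster
\begin{equation}\label{markov}
\|\phi(w)\|_*\le L_\phi\sqrt{m_0/a_0}\;\|w\|_* .
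\end{equation}
A function given only on an interval containing $0$ is covered by extending it with constant values.

\medskip\noindent\textbf{The largest transverse eigenvalue.}
Let the cluster be balanced, with $N>112$ and centroid $0$, and put $\ell^2=N^{-1}\sum|\mathbf x_i|^2$. If $\ell<D$, more than half of the points would lie within $\sqrt2D$ of the origin. A volume count allows at most $(2\sqrt2+1)^3<57$ such points. Hence $\ell\ge D$.

The three vectors of coordinates are orthogonal to $(1,\dots,1)$, and $\sum_{i,j}D_{ij}^2=2N^2\ell^2$. So the largest transverse eigenvalue satisfies
\begin{equation}\label{coord}
\xi_{\max}N\ell^2\ge\sum_{i\ne j}\frac{\mathbf x_i\cdot\mathbf x_j}{D_{ij}}
=sN\ell^2-\frac12\sum_{i,j}D_{ij}\ge sN\ell^2-\frac{N^2\ell}{\sqrt2}.
\end{equation}
Let $\psi$ be the potential of a charge $N$ spread uniformly in the ball of radius $L=3\ell/2$. Then $\|\psi\|^2=6N^2/(5L)$, and $\psi\ge N(3L^2-|\mathbf x|^2)/(2L^3)$ everywhere. Expanding $\|S^*(1,\dots,1)-\psi\|^2\ge0$ gives
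\[
s+\frac2D\ge N\left(\frac9{5L}-\frac{\ell^2+D^2/4}{L^3}\right)\ge\frac{112N}{135\,\ell}.
\]
As $135/(112\sqrt2)<6/7$, Eq.~(\ref{coord}) leads to
\begin{equation}\label{slow}
\xi_{\max}\ge \frac s7-\frac2D\qquad(N>112).
\end{equation}
This differs sharply from the complete graph, whose transverse eigenvalues all equal $-1/D$.

\section{Stability of $N$-coupled Dynamical Systems}

Consider oscillators with coordinates $v_i$ and velocities $u_i=\dot v_i$, coupled through their accelerations:
\begin{equation}\label{sys}
m(v_i,u_i)\dot u_i+\sum_jC_{ij}\dot u_j+f(v_i,u_i)+F\left[\sin t+\vartheta h(t,v_i,u_i)\right]=0 .
\end{equation}
Here $F\ge0$, $0\le\vartheta\le1$, the functions $m,f,h$ are smooth, and $h$ is $2\pi$-periodic in $t$. Put
\[
g(v)=f(v,0),\qquad \mathcal T(v,u)=\int_0^um(v,y)\,y\,dy .
\]
A \emph{window} is a set $W=\{v_-\le v\le v_+,\ |u|\le u_+(v)\}$, where $v_-<0<v_+$ and $u_+$ is positive and continuous. We assume that, on a window $W'$ containing $W$ in its interior,
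\begin{equation}\label{hyp}
m\ge m_0>\frac2D,\qquad g(0)=0,\quad g'\ge\gamma,\qquad (f-g-\partial_v\mathcal T)\,u\ge\gamma u^2 .
\end{equation}
Throughout, $K$ and $\gamma$ are positive constants that may change from line to line. They depend only on $D$, the windows, the constants in Eq.~(\ref{hyp}), and bounds for $m,f,h$ and their derivatives near $W'$. They never depend on $N$, the positions, $F$, $\vartheta$ or the motion.

\subsection{Transverse Lyapunov exponents}

If all $v_i$ equal one function $v_*$, subtracting two equations gives $(s_i-s_j)\ddot v_*=0$. A synchronous oscillation is therefore possible only in a balanced cluster, where it obeys
\begin{equation}\label{sync}
[m(v_*,u_*)+s]\,\ddot v_*+f(v_*,u_*)+F[\sin t+\vartheta h(t,v_*,u_*)]=0,\qquad u_*=\dot v_* .
\end{equation}
This differs from the isolated equation by the added inertia $s$. Define
\[
\Phi(t,v,u)=m(v,u)\ddot v_*(t)+f(v,u)+\vartheta Fh(t,v,u).
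\]
Let $m_*(t)$, $\beta(t)$ and $\kappa(t)$ be the values of $m$, $\partial_u\Phi$ and $\partial_v\Phi$ along the motion, and suppose $m_*>2/D$. As in Ref.~\cite{pecora}, we linearize Eq.~(\ref{sys}) and project on an eigenvector of $C$ with eigenvalue $\xi$:
\begin{equation}\label{msf}
J\ddot\eta+\beta\dot\eta+\kappa\eta=0,\qquad J=m_*+\xi .
\end{equation}
By Eq.~(\ref{gram}), $J>0$. Let $\Lambda(\xi)$ be the largest Lyapunov exponent of Eq.~(\ref{msf}). Linearized transverse perturbations decay exponentially exactly when $\Lambda(\xi)<0$ for all transverse $\xi$. This holds for periodic and chaotic motions alike.

Now let the motion have a period $T$ that is a multiple of $2\pi$. We can then eliminate the spectrum. Consider all $T$-periodic triples $(J,\beta,\kappa)$ with
\[
J>0,\qquad \kappa>0,\qquad T(\max\kappa-\min\kappa)<8\min(\beta-\dot J/2).
\]
They form a convex set. It contains the positive constant triples, for which both Floquet multipliers lie inside the unit circle. By continuity, it is enough to show that no triple in the set has a multiplier on the circle.

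The product of the multipliers is $\exp[-\int_0^T(\beta-\dot J/2)J^{-1}dt]<1$. A multiplier on the circle must therefore be $\pm1$, and there is a real solution $\eta\not\equiv0$ with $\eta(t+T)=\pm\eta(t)$. If $\eta$ had no zero, we could take it positive and periodic. At its minimum the left side of Eq.~(\ref{msf}) would be positive. Hence $\eta(t_0)=\eta(t_0+T)=0$ for some $t_0$.

For a $C^1$ function vanishing at both ends of an interval of length $T$, Opial's inequality~\cite{opial} states that $\int|\eta\dot\eta|\le\frac T4\int\dot\eta^2$. Multiply Eq.~(\ref{msf}) by $\dot\eta$ and integrate over $[t_0,t_0+T]$. With $\kappa_0=(\max\kappa+\min\kappa)/2$,
\[
\int(\beta-\dot J/2)\dot\eta^2=-\int(\kappa-\kappa_0)\eta\dot\eta\le\frac T8(\max\kappa-\min\kappa)\int\dot\eta^2,
\]
which is a contradiction. Since $\dot J=\dot m_*$ does not involve $\xi$, we have proved the following test.

\emph{A $T$-periodic synchronous motion with $m_*>2/D$ has $\Lambda(\xi)<0$ for every eigenvalue of $C$, and so is asymptotically stable in the full phase space, if}
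\begin{equation}\label{test}
\min\kappa>0,\qquad T(\max\kappa-\min\kappa)<8\min\left(\beta-\tfrac12\dot m_*\right).
\end{equation}

\subsection{Global stability}\label{global}

The cluster is now arbitrary. Our small parameter is
\begin{equation}
\delta=\frac F{1+s}+\vartheta F .
\end{equation}

\medskip\noindent\textbf{The periodic state.}
Put $J_0=m(0,0)+s$ and $\mathcal Ly=J_0\ddot y+\partial_uf(0,0)\dot y+g'(0)y$. By Eq.~(\ref{hyp}), $\partial_uf(0,0)\ge\gamma$. The symbol of $\mathcal L$ at a harmonic $n\ne0$ has modulus at least $\gamma J_0n^2$. This follows from its real part if $J_0n^2\ge2g'(0)$, and from its imaginary part otherwise. For a continuous $2\pi$-periodic function $r$ with mean $\bar r$, we conclude that
\[
\left\|\mathcal L^{-1}r-\bar r/g'(0)\right\|_{C^2}\le K\|r\|_\infty/(1+s).
\]
Here the $C^1$ bound comes from the Fourier series and the Cauchy-Schwarz inequality, and the second derivative is then bounded from the equation.

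Equation~(\ref{sync}) reads $y=-\mathcal L^{-1}[F\sin t+\mathcal N(y)+\vartheta Fh(t,y,\dot y)]$, where $\mathcal N:C^2\to C^0$ vanishes at $0$ together with its derivative. The right side sends $0$ to a function of norm at most $K\delta$. On the ball of radius $2K\delta$ its Lipschitz constant is $O(\delta)$. For small $\delta$ it thus has a fixed point $v_*$, and
\begin{equation}\label{per}
\|v_*\|_{C^2}\le K\delta,\qquad |\ddot v_*|\le KF/(1+s).
\end{equation}

\medskip\noindent\textbf{The equation for a finite deviation.}
Take any solution of Eq.~(\ref{sys}) with all $(v_i,u_i)$ in $W$, and put $w_i=v_i-v_*$. For small $\delta$, $(w_i,\dot w_i)\in W'$. Define
\[
\Psi(t,x,y)=\Phi(t,v_*+x,u_*+y)-\Phi(t,v_*,u_*)-f(x,y),\qquad \phi(t,x)=\Psi(t,x,0).
\]
Then $\Psi(t,0,0)=0$, and Eq.~(\ref{per}) gives $|\nabla_{x,y}\Psi|\le K\delta$ on $W'$. Subtract Eq.~(\ref{sync}) from Eq.~(\ref{sys}). With functions applied entry by entry,
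\begin{equation}\label{dev}
M\ddot w+f(w,\dot w)+\phi(t,w)=r+e,
\end{equation}
where $M=\mathrm{diag}\,m(w_i,\dot w_i)+C$, $e_i=(s-s_i)\ddot v_*$, and
\[
r_i=[m(w_i,\dot w_i)-m(v_i,u_i)]\ddot w_i+\phi(t,w_i)-\Psi(t,w_i,\dot w_i).
\]
We have $G\le M\le KG$ and $|r|\le K\delta(|\dot w|+|\ddot w|)$. Introduce
\[
X=|\dot w|,\qquad Y=\|g(w)\|_* .
\]
The inverse function of $g$ is Lipschitz, so Eq.~(\ref{markov}) gives
\begin{equation}\label{theta}
\|w\|_*\le\Theta Y
\end{equation}
with a constant $1\le\Theta\le K$. Put $\delta'=\Theta\delta$. A second use of Eq.~(\ref{markov}) gives $\|\phi(t,w)\|_*\le K\delta'Y$.

Write Eq.~(\ref{dev}) as $M\ddot w=-g(w)+\varrho$. Since $\|y\|_*\le K|y|$ and $|y|\le K\|y\|_G$,
\[
\|\varrho\|_*\le K(X+\delta'Y+\delta\|\ddot w\|_G+|e|).
\]
Also $\|\ddot w\|_G^2\le\ddot w\cdot M\ddot w\le\|\ddot w\|_G(Y+\|\varrho\|_*)$. For small $\delta'$ these two inequalities yield
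\begin{equation}\label{acc}
\|\ddot w\|_G\le K(X+Y+|e|),\qquad \|\varrho\|_*\le K(X+\delta'Y+|e|).
\end{equation}

\medskip\noindent\textbf{A Lyapunov function.}
It has three parts. The first is the energy of the deviation,
\[
H_0=\sum_i\left[\mathcal T(w_i,\dot w_i)+\int_0^{w_i}g(x)\,dx\right]+\frac12\dot w\cdot C\dot w .
\]
Equations~(\ref{hyp}) and~(\ref{dev}) give
\[
\dot H_0\le-\gamma X^2-\phi(t,w)\cdot\dot w+(r+e)\cdot\dot w .
\]

The second part cancels the work $\phi\cdot\dot w$, which $X$ and $Y$ do not control uniformly in $N$. Let $\bar\phi(x)$ be the time average of $\phi(t,x)$, and put $a(t,x)=\int_0^t[\phi(t',x)-\bar\phi(x)]dt'$. This function is periodic in $t$, with $a(t,0)=0$ and $|\partial_xa|\le K\delta$. For
\[
H_1=\sum_i\left[\int_0^{w_i}\bar\phi(x)\,dx+a(t,w_i)\dot w_i\right]
\]
we find
\[
\dot H_1=\phi(t,w)\cdot\dot w+\sum_i\partial_xa(t,w_i)\dot w_i^2+a(t,w)\cdot\ddot w .
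\]
By Eq.~(\ref{markov}), the last term is at most $\|a(t,w)\|_*\|\ddot w\|_G\le K\delta'Y\|\ddot w\|_G$. Equation~(\ref{acc}) and Young's inequality now give, for small $\delta'$,
\begin{equation}\label{h01}
\dot H_0+\dot H_1\le-\gamma X^2+K\delta'Y^2+K|e|^2 .
\end{equation}

The third part is $H_2=g(w)\cdot\dot w$, a nonlinear version of the cross term used for damped waves~\cite{haraux}. Since $K^{-1}G^{-1}\le M^{-1}\le G^{-1}$,
\begin{align}
\dot H_2&=\sum_ig'(w_i)\dot w_i^2+g(w)\cdot M^{-1}[\varrho-g(w)]\nonumber\\
&\le KX^2-\gamma Y^2+Y\|\varrho\|_*\le KX^2-\tfrac12\gamma Y^2+K|e|^2 .\label{h2}
\end{align}

We measure the deviation by
\begin{equation}\label{E}
\mathcal E=|w|^2+\|\dot w\|_G^2 .
\end{equation}
Equation~(\ref{hyp}) shows that $\gamma\mathcal E\le H_0\le K\mathcal E$. Moreover $|H_1|\le K\delta\mathcal E$ and $|H_2|\le K\mathcal E$. Put $H=H_0+H_1+\zeta H_2$. Choose first $\zeta>0$ small, and then $\delta'$ small compared with $\zeta$. From Eqs.~(\ref{h01}) and~(\ref{h2}),
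\begin{equation}\label{lyap}
\gamma\mathcal E\le H\le K\mathcal E,\qquad \dot H\le-\gamma(X^2+Y^2)+K|e|^2 .
\end{equation}

\medskip\noindent\textbf{The synchronization estimates.}
In a balanced cluster, $e=0$ and $G\le(m_0+s)I$. As $|w|\le K|g(w)|$, we have $\mathcal E\le K(1+s)(X^2+Y^2)$, so $\dot H\le-\gamma H/(1+s)$. In any cluster, $|e|^2\le KN\Delta^2F^2/(1+s)^2$ by Eq.~(\ref{per}), and we may integrate Eq.~(\ref{lyap}) using $H\ge0$. We arrive at the following statement.

\emph{There is $\delta_*>0$, independent of $N$ and of the positions, such that for $\delta\le\delta_*$ every motion that stays in $W$ satisfies}
\begin{equation}\label{decay}
\mathcal E(t)\le K\,\mathcal E(0)\exp\left(-\frac{\gamma t}{1+s}\right)
\end{equation}
\emph{if the cluster is balanced, and}
\begin{equation}\label{error}
\limsup_{t\to\infty}\frac1t\int_0^t\frac1N\sum_i(u_i-u_*)^2\,dt'\le K\left(\frac{F\Delta}{1+s}\right)^2
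\end{equation}
\emph{if it is arbitrary.}

Three complements follow for balanced clusters. First, $w_i^2+\dot w_i^2\le K\mathcal E(t)$, and Eq.~(\ref{decay}) holds up to the first exit from $W$. Take $\delta_*$ small enough that $(v_*,u_*)$ lies well inside $W$. Then there is $\mathcal E_*>0$, independent of the cluster, such that every motion with $\mathcal E(0)\le\mathcal E_*$ stays in $W$ for all time.

Second, the rate has the best possible order in every balanced cluster. We have $m_0+\xi_{\max}\ge\gamma(1+s)$. This follows from Eq.~(\ref{slow}) if $N>112$, and from Eq.~(\ref{gram}) and $s\le111/D$ otherwise. Liouville's formula then gives
\begin{equation}\label{rate}
\Lambda(\xi_{\max})\ge-\frac1{4\pi}\int_0^{2\pi}\frac{\beta\,dt}{m_*+\xi_{\max}}\ge-\frac K{1+s}.
\end{equation}

Third, the assumption $g'\ge\gamma$ can be weakened to $g(v)/v\ge\gamma$ everywhere except in Eq.~(\ref{theta}). Under the weaker assumption, $\|w\|_*\le K|g(w)|\le K\sqrt{1+s}\,Y$. The same proof with $\Theta=K\sqrt{1+s}$ gives Eq.~(\ref{decay}) for $\delta\sqrt{1+s}\le\delta_*$.

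\section{Keller-Herring Model for the Microbubble Cluster}

The radii $R_i$ of $N$ identical UCAs, driven with amplitude $P_{ac}$ at angular frequency $\omega=2\pi\nu$, obey
\begin{align}
&\left[1-(b+1)\frac{\dot R_i}c\right]R_i\ddot R_i+\frac32\left[1-(3b+1)\frac{\dot R_i}{3c}\right]\dot R_i^2+\sum_{j\ne i}\frac1{D_{ij}}\frac d{dt}(R_j^2\dot R_j)\nonumber\\
&\qquad=\frac1\rho(1+\mathcal D_i)\left[p(R_i)-q(R_i)\dot R_i\right]-\frac1\rho(1+\tau\mathcal D_i)P_{ac}\sin\omega t,\label{kh}
\end{align}
where $\mathcal D_i=(1-b)\dot R_i/c+(R_i/c)\,d/dt$ and~\cite{morgan}
\begin{align*}
p(R)&=P_g\left(\frac{R_0}R\right)^{3\Gamma}-\frac{2\sigma}R-\frac{2\chi R_0^2}{R^3}-P_0,\qquad P_g=P_0+\frac{2(\sigma+\chi)}{R_0},\\
q(R)&=\frac{4\mu}R+\frac{12\mu_{sh}\varepsilon}{R(R-\varepsilon)} .
\end{align*}
Here $R_0$ is the rest radius, $P_0$ the ambient pressure, $\sigma$ the surface tension and $\Gamma>1$ the polytropic exponent. The liquid has density $\rho$, viscosity $\mu>0$ and sound speed $c\ge\omega R_0$. The shell has elasticity $\chi$, viscosity $\mu_{sh}$ and thickness $\varepsilon$. The parameter $b\in[0,1]$ runs from the Keller form ($b=0$) to the Herring form ($b=1$).

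The interaction is kept at leading order in $1/c$, as in Refs.~\cite{mettin,gar2} and in the reduced equations of Ref.~\cite{behnia}. Those papers have $\tau=1$. We also allow $\tau=0$, where the drive enters without a compressibility correction, as is common for UCAs~\cite{marmottant}. The case $c=\infty$ is the Rayleigh-Plesset model.

Three constants of the single bubble will appear:
\begin{equation}
B=-R_0p'(R_0),\qquad B_2=2B+R_0^2p''(R_0),\qquad q_e=q(R_0)+B/c .
\end{equation}
Direct differentiation gives
\begin{equation}\label{B}
B=3\Gamma P_0+\frac{2(3\Gamma-1)\sigma+6(\Gamma-1)\chi}{R_0},\qquad B_2=6B+9\Gamma(\Gamma-1)P_g+\frac{4\sigma}{R_0}.
\end{equation}
We calculate in units with $\rho=R_0=\omega=1$ and restore the units in the final conditions.

\subsection{The single encapsulated microbubble}

Put $v=(R^3-1)/3$, so that $u=R^2\dot R$ and $\ddot R=\dot u/R^2-2\dot R^2/R$. Then Eq.~(\ref{kh}) becomes Eq.~(\ref{sys}), with $F=P_{ac}$, $\vartheta=\tau/c$ and
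\begin{align*}
m&=\frac1R\left[1-(b+1)\frac{\dot R}c+\frac qc\right],\qquad h=(1-b)\dot R\sin t+R\cos t,\\
f&=\left[\frac32-(3b+1)\frac{\dot R}{2c}-2Rm\right]\dot R^2-\left[1+(1-b)\frac{\dot R}c\right](p-q\dot R)-\frac{R\dot R}c(p'-q'\dot R).
\end{align*}
Thus $g=-p$ and $\mathcal T=(1+q/c)u^2/(2R)-(b+1)u^3/(3cR^3)$. Using $\partial_v=R^{-2}\partial_R$ at fixed $u$, we find $f-g-\partial_v\mathcal T=Zu/R^2$, where
\begin{equation}\label{Z}
Z=q+\frac1c\left\{\frac{1-b}2\dot R^2-\left[(1-b)p+Rp'\right]+\frac{\dot R}2\left[Rq'-(1+2b)q\right]\right\}.
\end{equation}
We call the window $R_-\le R\le R_+$, $|\dot R|\le U$ \emph{admissible} if
\begin{equation}\label{adm}
2\varepsilon<R_-<R_0<R_+,\qquad U<\frac c3,\qquad \frac{2R_+}D<1-\frac{2U}c,\qquad p'<0\ \text{on }[R_-,R_+].
\end{equation}
Physically, the walls are subsonic, the bubbles do not touch, and their static stiffness is positive.

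In such a window, $m\ge(1-2U/c)/R_+>2/D$ and $g'>0$. The derivative of $R^3p(R)$ is negative, so $-Rp'>3p$. Together with $p'<0$, this makes $(1-b)p+Rp'$ negative for either sign of $p$. For $R>2\varepsilon$ we also have $0<-Rq'\le3q$. Hence
\[
Z\ge q\,(1-3U/c)>0 .
\]
The inequalities~(\ref{adm}) are strict and persist in a slightly larger window. So all assumptions in Eq.~(\ref{hyp}) hold, with constants that also serve for every larger $c$.

\subsection{Synchronization region of the microbubbles}

\noindent\textbf{Effect of the driving pressure.}
Section~\ref{global} now gives a sufficient condition. For a converse, suppose that some motion stays in the window during $0\le t\le\pi$. Average Eq.~(\ref{sys}) over $i$ and integrate over this interval. The identity
\[
m\dot u=\frac d{dt}\int_0^um(v,y)\,dy-u\int_0^u\partial_vm(v,y)\,dy
\]
shows that the first term contributes at most $K$ in modulus, as does $f$. The coupling contributes $N^{-1}\sum_js_j[u_j(\pi)-u_j(0)]$, which is at most $Ks$ in modulus. Integration by parts gives
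\[
\int_0^\pi(\sin t+\vartheta h)\,dt=2-b\vartheta\int_0^\pi\dot R_i\sin t\,dt\ge2-\frac{2U}c>\frac43 .
\]
Therefore $F\le K(1+s)$. We have reached the main result.

\medskip
\emph{Fix the bubble constants, $\omega$, $D$ and an admissible window. There are pressures $0<P_*<P^*$, independent of $N$ and of the arrangement and valid for all larger $c$, with the following properties. If}
\begin{equation}\label{main}
P_{ac}\left(\frac1{1+sR_0}+\tau\frac{\omega R_0}c\right)\le P_*,
\end{equation}
\emph{then a balanced cluster has a synchronous periodic state that attracts every motion staying in the window, according to Eq.~(\ref{decay}). These motions include all those with $\mathcal E(0)\le\mathcal E_*$. In an arbitrary cluster, every motion staying in the window obeys Eq.~(\ref{error}). If $P_{ac}>P^*(1+sR_0)$, no motion stays in the window.}
\medskip

The threshold thus has the exact order $1+sR_0$ whenever $\tau(1+sR_0)\le c/(\omega R_0)$. For $\tau=0$ or $c=\infty$, this covers all clusters.

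For $c=\infty$ we have $Z=q$, and $g(v)/v\ge\gamma$ follows from $(R^3p)'<0$. The third complement in Section~\ref{global} then allows us to drop the condition $p'<0$. In that case balanced clusters synchronize globally for any $U$ and any $R_+<D/2$, provided $P_{ac}\le P_*\sqrt{1+sR_0}$, where $P_*$ again depends on the window.

\medskip\noindent\textbf{Effect of strong coupling.}
Now fix $F$, not necessarily small, and $D>2R_0$. Let $s\to\infty$ among balanced clusters. Split a $2\pi$-periodic function $y$ into its mean $\bar y$ and the rest $\tilde y$. With $\mathcal G=m\ddot y+f+F(\sin t+\vartheta h)$, Eq.~(\ref{sync}) is equivalent to
\[
\ddot{\tilde y}+s^{-1}(\mathcal G-\bar{\mathcal G})=0,\qquad \bar{\mathcal G}=0 .
\]
At $s^{-1}=0$ this is solved by $y=0$. The derivative with respect to $(\tilde y,\bar y)$ is triangular there, with the invertible diagonal entries $d^2/dt^2$ and $B$. The implicit function theorem gives a periodic solution with $\|v_*\|_{C^2}=O(1/s)$. Along it, uniformly in $t$,
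\[
\dot m_*\to0,\qquad\beta\to q_e+(1-b)\vartheta F\sin t,\qquad\kappa\to B+\vartheta F\cos t,
\]
and $m_*\to m(0,0)>2/D$. In the limit, the test~(\ref{test}) reads $\vartheta F<B$ and $4\pi\vartheta F<8[q_e-(1-b)\vartheta F]$. Restoring the units, we obtain an explicit region.

\emph{Let $D>2R_0$ and}
\begin{equation}\label{large}
\tau P_{ac}<\min\left\{\frac{c\,q(R_0)+B}{\pi/2+1-b},\ \frac{cB}{\omega R_0}\right\}.
\end{equation}
\emph{Then every balanced cluster with sufficiently large $s$ has an asymptotically stable synchronous periodic state, whatever the behavior of the isolated bubble.}

\medskip\noindent\textbf{Effect of the driving frequency.}
Fix a balanced cluster with $D>2R_0$ and a transverse eigenvalue $\xi$. Let $q$, $1/c$ and $F$ be proportional to a small number $\epsilon$. Let the frequency depend smoothly on $\epsilon$ so that $B=(1+\xi)/4+O(\epsilon)$. The drive is then close to twice the natural frequency of the mode $\xi$. The calculation below extends the subharmonic threshold of Eller and Flynn~\cite{eller} for one bubble to the modes of a cluster.

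Since $B<1+s$, the operator $(1+s)d^2/dt^2+B$ is invertible on $2\pi$-periodic functions. The implicit function theorem gives
\[
v_*=z\sin t+O(\epsilon^2),\qquad z=F/(1+s-B).
\]
To the order needed, $m=1-v$ and $f=Bv-B_2v^2/2-u^2/2+q_eu$. Shift $t$ by a quarter period. Up to $O(\epsilon^2)$ in its coefficients, Eq.~(\ref{msf}) becomes
\begin{equation}\label{hill}
\frac d{dt}\left[(1+\xi-z\cos t)\dot\eta\right]+q_e\dot\eta+\left[B-(B_2-1)z\cos t\right]\eta=0 .
\end{equation}
Put $\eta=Ae^{it/2}+\mathrm{c.c.}$ and $\dot\eta=\frac i2Ae^{it/2}+\mathrm{c.c.}$ The system for $A$ has $2\pi$-periodic coefficients of size $O(\epsilon)$. Its monodromy matrix therefore agrees up to $O(\epsilon^2)$ with that of its average,
\[
i(1+\xi)\dot A+\left[B-\frac{1+\xi}4+\frac{iq_e}2\right]A-\frac z2\left(B_2-\frac34\right)\bar A=0 ,
\]
where $\bar A$ is the complex conjugate. The eigenvalues of this system give
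\begin{equation}\label{Lam}
\Lambda(\xi)=\frac{-q_e+\mathrm{Re}\sqrt{z^2(B_2-\frac34)^2-(2B-\frac{1+\xi}2)^2}}{2(1+\xi)}+o(\epsilon).
\end{equation}
For any other eigenvalue $\xi'$, including $s$, there are two cases. Either the multipliers at $\epsilon=0$ are nonreal, or the same averaging applies at a higher resonance and produces no $\bar A$ term. In both cases $\Lambda(\xi')=-q_e/[2(1+\xi')]+o(\epsilon)$, which is negative. With $P_\omega=\rho\omega^2R_0^2$, the leading term of Eq.~(\ref{Lam}) changes sign at
\begin{equation}\label{boundary}
P_c=\frac{P_\omega(1+sR_0)-B}{|B_2-\frac34P_\omega|}\sqrt{(\omega R_0q_e)^2+\left[2B-\tfrac12P_\omega(1+\xi R_0)\right]^2}.
\end{equation}

\emph{For small $\epsilon$, the synchronous state is asymptotically stable if $\lim P_{ac}/P_c<1$ and unstable if $\lim P_{ac}/P_c>1$.} For an association scheme, $s$ and $\xi$ are read from Eq.~(\ref{scheme}).

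\section{Results \& Discussion}

Equation~(\ref{main}) shows that adding bubbles never closes the synchronization region of balanced clusters. The neighbors supply the inertia $s$, which screens the drive. The cost is a longer transient. By Eqs.~(\ref{decay}) and~(\ref{rate}), the relaxation time is of order $1+sR_0$ acoustic periods in every balanced geometry. The deviations need not be small. For the Albunex constants below and $R_0=5\ \mu$m, the condition $p'<0$ holds for all radii up to $1.35R_0$.

The triangle of Ref.~\cite{behnia} shows that $\lambda$ does not decide stability. Here $s=2/D$ and $\xi=-1/D$. Choose $P_\omega=4B/(1-R_0/D)$, which is less than $8B$. By Eq.~(\ref{B}), $B_2>6B$, so $P_c$ is finite. For weak losses the synchronous state is stable at $P_c/2$ and unstable at $2P_c$. The isolated bubble corresponds to $s=\xi=0$ and is not resonant at this frequency. Its small periodic response has $\lambda=-q_e/(2\rho R_0)+o(\epsilon)$ at both pressures. By continuity, multiplying $q$ by a factor $1+o(1)$ in one case makes the two values of $\lambda$ exactly equal. We obtain two clusters with the same $N$, $D$, $R_0$, $\omega$ and $\lambda<0$, only one of which has this state stable.

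The test~(\ref{test}) uses no eigenvalues, yet it loses little. For Eq.~(\ref{hill}) it reads $z[\pi|B_2-1|+1]/2<q_e$. The true condition at exact resonance is $z|B_2-\frac34|<q_e$. When $P_\omega\le B_2$, the ratio of the two threshold pressures lies between $\pi/2$ and $2$.

Table~\ref{tab} evaluates Eq.~(\ref{large}) for the Albunex constants of Ref.~\cite{behnia}. In SI units these are $\mu=10^{-3}$, $\sigma=0.072$, $c=1481$, $P_0=1.01\times10^5$, $\chi=8$, $\varepsilon=15\times10^{-9}$, $\mu_{sh}=1.77$ and $\Gamma=1.33$. Both terms in Eq.~(\ref{large}) decrease with $R_0$, and the second exceeds 15 MPa for $R_0\le10\ \mu$m and $\nu\le3$ MHz. For these radii and frequencies, the region contains the whole range from 10 kPa to 2 MPa scanned in Ref.~\cite{behnia}.

\begin{table}[ht]
\caption{Pressures (MPa) up to which Eq.~(\ref{large}), with $\tau=1$, guarantees a stable synchronous state for large $s$. The values are rounded down.}\label{tab}
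\begin{center}
\begin{tabular}{ccccc}
$R_0$ ($\mu$m) & $\nu$ (MHz) & Onset of isolated chaos~\cite{behnia} & $b=0$ & $b=1$\\ \hline
5 & 1.5 & 0.4 & 9.2 & 15.1\\
7 & 2 & 1.0 & 5.1 & 8.4\\
10 & 1 & 0.5 & 2.8 & 4.6
\end{tabular}
\end{center}
\end{table}

These results have limits. We have not evaluated $P_*$, or the size of $s$ needed in Eq.~(\ref{large}), and for polygons $s$ grows only logarithmically with $N$. We have not shown that the compressibility term in Eq.~(\ref{main}) is necessary. The global statement does not cover motions that leave the window, such as violent collapses. For chaotic synchronous motion, Eq.~(\ref{msf}) is exact but gives no closed formula. Finally, the model keeps the bubbles spherical and fixed and neglects the travel time of sound. It therefore describes real clusters only when they are small compared with the wavelength.

\section{Conclusion}

We derived the synchronization region of a microbubble cluster from the coupled K-H equations. Earlier analytical conditions were local and referred to equidistant bubbles represented by a map. The present region is global within an explicit window and holds for every balanced cluster, with constants independent of its size. The convergence rate has the optimal order, and so does the pressure threshold until compressibility limits it. Irregular clusters synchronize up to a mean square error controlled by the variance of their row sums. Stability is governed by the added inertia $s$ and the transverse eigenvalues, which the Bose-Mesner algebra supplies for association schemes. Extending the estimates to delayed coupling is a natural next step.

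\end{document}
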